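\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[1]{\lfloor #1 \rfloor}
\newcommand{\fpa}[1]{\lVert #1 \rVert}

\begin{document}

\title[Multiplicative generalised polynomials without nilmanifolds]
{Multiplicative generalised polynomials\\ without nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Konieczny's theorem that a multiplicative
generalised polynomial either vanishes almost everywhere or has the form
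$\chi(n)n^a$ with $\chi$ periodic. The only external input is Weyl's
equidistribution theorem for ordinary polynomials.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A generalised polynomial is a sequence, such as
$\sqrt{2}\,n\ip{\pi n^2 + \sqrt{5}\ip{\sqrt{3}\,n}}$, which can be written down using
polynomials, sums, products and integer parts. The main tool for studying these
sequences is the theorem of Bergelson and Leibman \cite{BL07}, which expresses the
bounded ones through orbits on nilmanifolds; see \cite{AK23} for a survey.

A sequence $f \colon \NN \to \CC$ is \emph{multiplicative} if $f(mn) = f(m)f(n)$
whenever $m$ and $n$ are coprime. We say that $f$ \emph{vanishes almost everywhere}
if the set $\{n \in \NN : f(n) \neq 0\}$ has asymptotic density zero. Konieczny
obtained the following classification.

\begin{alphatheorem}[{\cite[Thm.\ A]{Kon24}}]\label{thm:main}
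Suppose that a generalised polynomial $f \colon \NN \to \CC$ is multiplicative and
does not vanish almost everywhere. Then there are $a \in \NN_0$ and a periodic
multiplicative sequence $\chi \colon \NN \to \CC$ with $f(n) = \chi(n)n^a$ for every
$n \in \NN$.
\end{alphatheorem}

The proof in \cite{Kon24}, which is the only earlier one known to us, studies the
joint distribution of $f(n)$ and $f(pn)$ for a large prime $p$. It combines the
Bergelson--Leibman theorem, the quantitative equidistribution theorem of Green and
Tao for nilmanifolds \cite{GT12}, Rhin's theorem on polynomials at prime arguments
\cite{Rhi73}, and the prime number theorem in arithmetic progressions.

\subsection{New results}
Our contribution is a proof of Theorem \ref{thm:main} which needs none of these four
results. We use multiplicativity to remove the integer parts from a formula for $f$,
one at a time.

To see the idea, let $f(n) = P(n,\ip{\alpha n})$ for a polynomial $P$. Suppose that
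$m \equiv 1 \bmod k!$, that $f(m) \neq 0$, and that the fractional part of $\alpha m$
is less than $1/k$. Then
\[
  f(n) = \frac{f(mn)}{f(m)} = \frac{P(mn, \ip{\alpha m} n)}{f(m)},
  \qquad 1 \leq n \leq k,
\]
and the right-hand side is an ordinary polynomial in $n$. In a general formula, the
same device removes an innermost integer part. The new formula is valid only on a
finite range, so we set up the induction for pointwise limits of formulae. Suitable
multipliers $m$ are found in Lemma \ref{lem:multiplier}, and the inductive step is
Proposition \ref{prop:step}.

Several ingredients have precedents. Comparing $f$ with its dilates is also the
starting point of \cite{Kon24}, and our final step uses multipliers
$m \equiv 1 \bmod nQ$ as that paper does. Dilations, and pointwise limits of
generalised polynomials of bounded complexity, are studied in \cite{Kon22}, and
formulae with varying coefficients are handled inductively in \cite{AK23}. That
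generalised polynomials behave like polynomials where suitable fractional parts are
small is well known, see e.g.\ \cite{Toi14}. The sieve in Lemma \ref{lem:multiplier}
is the standard one for squarefree numbers, combined with the familiar $W$-trick.
Finally, once $f$ is known to be eventually polynomial on residue classes, its form
follows from known results on multiplicative sequences satisfying a linear recurrence
\cite{Sar78,BBC12}; we give the few lines needed in our case. None of the results of
these papers is used in the proof of Theorem \ref{thm:main}.

In \cite{Kon24}, Theorem \ref{thm:main} is combined with an earlier theorem to treat
\emph{completely multiplicative} sequences, for which $f(mn) = f(m)f(n)$ holds for
all $m,n$. We include this deduction for completeness, and do not claim to simplify
it.

\begin{theorem}[{\cite[Thm.\ A]{Kon22}}]\label{thm:powers}
Let $k \geq 2$ be an integer, and let $E \subset \NN$ be the zero set of a
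generalised polynomial. If $k^j \in E$ for all $j \in \NN_0$, then the set of
$m \in \NN$ such that $mk^j \in E$ for infinitely many $j$ is $\mathrm{IP}^*_+$, and
in particular has bounded gaps.
\end{theorem}

\begin{alphatheorem}[{\cite[Thm.\ B]{Kon24}}]\label{thm:complete}
Suppose that a generalised polynomial $f \colon \NN \to \CC$ is completely
multiplicative and that $f(k) \neq 0$ for some $k \geq 2$. Then there are
$a \in \NN_0$ and a Dirichlet character $\chi$ with $f(n) = \chi(n)n^a$ for every
$n \in \NN$.
\end{alphatheorem}

\begin{proof}
The indicator function of the zero set of a real generalised polynomial is a
generalised polynomial \cite[Lem.\ 1.2]{BK18}. Applying this to $|f|^2$, we see that
$E = \{n : f(n) \neq 0\}$ is the zero set of a generalised polynomial. It contains
all powers of $k$, and $mk^j \in E$ if and only if $m \in E$. By Theorem
\ref{thm:powers}, $E$ has bounded gaps, so Theorem \ref{thm:main} applies. The
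sequence $\chi(n) = f(n)/n^a$ is periodic, completely multiplicative and non-zero,
and is therefore a Dirichlet character.
\end{proof}

\subsection{Notation}
We write $\NN = \{1,2,\dots\}$ and $\NN_0 = \{0,1,2,\dots\}$. The integer part of
$x \in \RR$ is $\ip{x}$, and the distance from $x$ to the nearest integer is
$\fpa{x}$. A \emph{progression} is a set $r + q\NN_0$ with $r,q \in \NN$, and $q$ is
its \emph{step}.

\section{Background}

\subsection{Generalised polynomials}
The real generalised polynomials form the smallest ring of sequences $\NN \to \RR$
which contains all real polynomials and which contains $\ip{g}$ whenever it contains
$g$. A complex sequence is a generalised polynomial if its real and imaginary parts
are. It will be convenient to list the integer parts in the order in which they are
evaluated.

\begin{definition}
Let $s \in \NN_0$ and $D \in \NN$. An \emph{$(s,D)$-formula} is a list
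$\Phi = (h_1,\dots,h_s;P)$ of polynomials of total degree at most $D$, where
\[
  h_j \in \RR[x,y_1,\dots,y_{j-1}], \qquad P \in \CC[x,y_1,\dots,y_s].
\]
Its value at $n \in \NN$ is $\Phi(n) = P(n,y_1,\dots,y_s)$, where we successively put
$y_j = \ip{h_j(n,y_1,\dots,y_{j-1})}$. If $s \geq 1$, we call $h_1 \in \RR[x]$ the
\emph{innermost polynomial} of $\Phi$.
\end{definition}

Every generalised polynomial is given by a formula. Indeed, for a sum or a product
we concatenate the two lists of $h_j$'s and add or multiply the final polynomials,
and for an integer part we pass from $(h_1,\dots,h_s;P)$ to
$(h_1,\dots,h_s,P;y_{s+1})$.

We will perform two operations on an $(s,D)$-formula $\Phi$ with $s \geq 1$.
\begin{enumerate}
\item[(i)] \emph{Dilation.} Let $m \in \NN$ and $c \in \CC$. Replace $x$ with $mx$
throughout and multiply $P$ by $c$. This gives an $(s,D)$-formula with values
$c\,\Phi(mn)$ and innermost polynomial $h_1(mx)$.
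\item[(ii)] \emph{Substitution.} Let $z \in \RR[x]$ have degree at most $D$. Delete
$h_1$, replace $y_1$ with $z(x)$ throughout, and renumber the variables. This gives
an $(s-1,D^2)$-formula which agrees with $\Phi$ at every $n$ with
$\ip{h_1(n)} = z(n)$.
\end{enumerate}

\subsection{Rank}
The induction will be on the following quantity.

\begin{definition}
A sequence $f \colon \NN \to \CC$ has \emph{rank at most $s$} on a progression $A$ if
there are $D \in \NN$ and $(s,D)$-formulae $\Phi_1,\Phi_2,\dots$ such that
$\lim_{i \to \infty}\Phi_i(n) = f(n)$ for each $n \in A$.
\end{definition}

No bound on the coefficients of $\Phi_i$ and no uniformity in $n$ are required. A
generalised polynomial has rank at most $s$ on $\NN$ for some $s$, since we can take
all $\Phi_i$ equal. A sequence of rank at most $0$ on $A$ agrees on $A$ with a
polynomial: in this case the $\Phi_i$ are polynomials of degree at most $D$, and
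Lagrange interpolation at $D+1$ points of $A$ shows that their coefficients converge.

\section{Equidistribution}

We use Weyl's theorem in its usual multidimensional form; see \cite{Wey16} or
\cite[Ch.\ 1, Thms.\ 3.2 and 6.3]{KN74}.

\begin{theorem}[Weyl]\label{thm:Weyl}
Let $g_1,\dots,g_d \in \RR[t]$. Suppose that $c_1g_1 + \dots + c_dg_d$ has an
irrational non-constant coefficient for each non-zero $(c_1,\dots,c_d) \in \ZZ^d$.
Then the sequence $(g_1(t),\dots,g_d(t))_{t \in \NN}$ is equidistributed modulo
$\ZZ^d$.
\end{theorem}

\begin{lemma}\label{lem:multiplier}
Let $f \colon \NN \to \CC$ be a multiplicative sequence which does not vanish almost
everywhere. Let $D,M \in \NN$, $\beta_1,\dots,\beta_D \in \RR$ and $\e > 0$. Then
there is $m \in \NN$ such that $m \equiv 1 \bmod M$, $f(m) \neq 0$, and
\begin{equation}\label{eq:small}
  \fpa{m^j\beta_j} < \e \quad \text{for each $j$ such that $\beta_j$ is irrational.}
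\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\e < 1/2$. Let $Z$ be the set of primes $p$ with $f(p) = 0$. If
$f(n) \neq 0$, then no $p \in Z$ divides $n$ exactly once. By the Chinese remainder
theorem, the upper density of such $n$ is at most $\prod_{p \in Z}(1 - 1/p + 1/p^2)$.
This product is therefore positive, which means that $\sum_{p \in Z} 1/p < \infty$.
Put
\[
  B = Z \cup \{p^2 : p \text{ prime}\}.
\]
Then $\sum_{b \in B} 1/b < \infty$, and in particular $B$ has density zero. Since
$f(1) = 1$ and $f$ is multiplicative, each $m$ with $f(m) = 0$ has a divisor in $B$.

Choose $w \geq M$ with $\sum_{b \in B,\, b > w} 1/b < \e^D$, put $W = w!$, and
consider the integers $m = 1 + Wt$ with $1 \leq t \leq T$, where $T \to \infty$. An
element $b \in B$ divides none of them if $b \leq w$, and it divides at most
$T/b + 1$ of them in any case. Hence the number of these $m$ with $f(m) = 0$ is at
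most
\[
  \sum_{\substack{b \in B \\ w < b \leq 1+WT}} \Big(\frac{T}{b} + 1\Big)
  \leq \e^D T + o(T).
\]

Let $J$ be the set of $j$ such that $\beta_j$ is irrational. The polynomials
$(1+Wt)^j\beta_j$, $j \in J$, have distinct positive degrees and irrational leading
coefficients, so Theorem \ref{thm:Weyl} applies to them. Thus \eqref{eq:small} holds
for $(2\e)^{|J|}T + o(T)$ of our integers $m$ (trivially so if $J$ is empty). As
$(2\e)^{|J|} > \e^D$, for large $T$ one of these has $f(m) \neq 0$.
\end{proof}

\section{Proof of the Main Theorem}

Throughout this section, $f \colon \NN \to \CC$ is a multiplicative sequence which
does not vanish almost everywhere.

\begin{proposition}\label{prop:step}
Suppose that $f$ has rank at most $s \geq 1$ on a progression $A$. Then $A$ is the
union of a finite set and finitely many progressions on each of which $f$ has rank at
most $s-1$.
\end{proposition}

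\begin{proof}
Let $q$ be the step of $A$, and let $\Phi_i$ be $(s,D)$-formulae converging to $f$ on
$A$, with innermost polynomials $\sum_{j=0}^D \alpha_{i,j}x^j$. Passing to a
subsequence, we may assume that there are $\beta_1,\dots,\beta_D \in \RR$ with
$\fpa{\alpha_{i,j} - \beta_j} \to 0$ as $i \to \infty$. Fix a positive multiple $Q$
of $q$ such that $Q\beta_j \in \ZZ$ whenever $\beta_j$ is rational.

\smallskip
\emph{Step 1: making the innermost coefficients nearly rational.}
Let $k \in \NN$. Lemma \ref{lem:multiplier}, with $M = q \cdot k!$ and $\e = 1/(Qk)$,
gives $m \equiv 1 \bmod q \cdot k!$ such that $f(m) \neq 0$ and
$\fpa{Qm^j\beta_j} < 1/k$ for all $1 \leq j \leq D$. If $n \in A$ and $n \leq k$,
then $mn \in A$ and $\gcd(m,n) = 1$, so $\Phi_i(mn) \to f(m)f(n)$ as $i \to \infty$.
Keeping $m$ fixed, we can therefore choose $i$ so large that
\[
  \fpa{Qm^j\alpha_{i,j}} < \frac1k \quad (1 \leq j \leq D),
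  \qquad
  \Big|\frac{\Phi_i(mn)}{f(m)} - f(n)\Big| < \frac1k \quad (n \in A,\ n \leq k).
\]
Let $\Psi_k$ be the $(s,D)$-formula with values $\Phi_i(mn)/f(m)$ obtained by
dilation, and write $g_k(x) = \sum_{j=0}^D \gamma_{k,j}x^j$ for its innermost
polynomial, so that $\gamma_{k,j} = m^j\alpha_{i,j}$. As $k \to \infty$, the formulae
$\Psi_k$ converge to $f$ on $A$, and
\begin{equation}\label{eq:rational}
  \fpa{Q\gamma_{k,j}} \to 0, \qquad 1 \leq j \leq D.
\end{equation}

\smallskip
\emph{Step 2: removing the innermost integer part.}
Split $A$ into $Q/q$ progressions of step $Q$, and fix one of them, $r + Q\NN_0$.
Rounding each coefficient of the polynomial $t \mapsto g_k(r+Qt)$ to a nearest
integer, write
\[
  g_k(r+Qt) = z_k(t) + e_k(t), \qquad z_k \in \ZZ[t].
\]
Each non-constant coefficient of $g_k(r+Qt)$ is a linear combination of
$Q\gamma_{k,1},\dots,Q\gamma_{k,D}$ with integer weights independent of $k$. By
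\eqref{eq:rational}, the non-constant coefficients of $e_k$ tend to $0$, while
$|e_k(0)| \leq 1/2$. For fixed $t$ and large $k$ we thus have $|e_k(t)| < 1$, so that
$\ip{e_k(t)}$ is $-1$ if $e_k(t) < 0$, and $0$ otherwise.

We claim that, after passing to a subsequence, there are $t_0 \in \NN$ and
$\sigma \in \{-1,0\}$ such that
\begin{equation}\label{eq:floor}
  \ip{g_k(r+Qt)} = z_k(t) + \sigma
  \quad \text{for each integer $t \geq t_0$ and all $k \geq k_0(t)$.}
\end{equation}
This is clear if $e_k$ is the zero polynomial for infinitely many $k$. Otherwise,
divide each non-zero $e_k$ by the largest absolute value of its coefficients. Along a
subsequence, the resulting polynomials converge coefficientwise to a polynomial
$u \neq 0$. Choose $t_0$ larger than all real roots of $u$. For each $t \geq t_0$,
the number $e_k(t)$ has the same sign as $u(t_0)$ once $k$ is large, and
\eqref{eq:floor} follows.

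Now substitute the polynomial $z_k((x-r)/Q) + \sigma$ for $y_1$ in $\Psi_k$. This
gives an $(s-1,D^2)$-formula $\Psi_k'$. By \eqref{eq:floor}, for each $n = r + Qt$
with $t \geq t_0$ we have $\Psi_k'(n) = \Psi_k(n)$ for all large $k$, and hence
$\Psi_k'(n) \to f(n)$. So $f$ has rank at most $s-1$ on the progression obtained from
$r + Q\NN_0$ by discarding its first $t_0$ terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $f$ is a generalised polynomial, it has rank at most $s$ on $\NN$ for some $s$.
After $s$ rounds of applying Proposition \ref{prop:step}, we have covered all but
finitely many positive integers with finitely many progressions, on each of which $f$
has rank at most $0$ and so agrees with a polynomial. Let $Q$ be a common multiple of
their steps. Each residue class modulo $Q$ meets one of these progressions, and is
then eventually contained in it. Hence there are polynomials $P_n \in \CC[x]$,
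depending only on $n \bmod Q$, such that $f(n) = P_n(n)$ for all sufficiently large
$n$.

Let $n \in \NN$ be arbitrary. For all sufficiently large $m \equiv 1 \bmod nQ$ we
have
\[
  P_n(nm) = f(nm) = f(n)f(m) = f(n)P_1(m),
\]
and therefore
\begin{equation}\label{eq:identity}
  P_n(nx) = f(n)P_1(x) \quad \text{in } \CC[x].
\end{equation}
If $P_1$ were zero, then every $P_n$ would be zero and $f$ would vanish almost
everywhere. So we can put $a = \deg P_1$. Let $c_n$ be the coefficient of $x^a$ in
$P_n$, and let $\chi(n) = c_n/c_1$; this sequence has period $Q$. Comparing the
coefficients of $x^a$ in \eqref{eq:identity} gives $f(n) = \chi(n)n^a$ for every
$n \in \NN$. Finally, $\chi(n) = f(n)/n^a$ is multiplicative because $f$ is.
\end{proof}

\end{document}
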